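\documentclass[11pt,oneside,leqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\subsection}{\refstepcounter{subsection}%
\par\bigskip\noindent\textbf{\upshape\thesubsection. }}
\renewcommand{\subsubsection}{\refstepcounter{subsubsection}%
\par\medskip\noindent\textbf{\upshape\thesubsubsection. }}
\numberwithin{equation}{subsection}
\renewcommand{\thesubsection}{\arabic{subsection}}
\renewcommand{\theequation}{\arabic{equation}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}

\title{On sign changes of sums of eigenfunctions of the Sturm--Liouville
problem with a singular indefinite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{flushleft}
\normalsize UDC~517.984
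\end{flushleft}
\begin{abstract}
We study real linear combinations of eigenfunctions of the equation
\[
	-(py')'+(q-\lambda r)y=0
\]
with separated boundary conditions and real \(q,r\in W_2^{-1}[0,1]\) of
arbitrary sign. In the left-definite case we prove that a nonzero combination
of the eigenfunctions \(y_m,\ldots,y_n\) from one branch of the spectrum
changes sign at least \(m-1\) times, whatever the weight \(r\). If \(r\) has
\(s\) sign changes, the combination has at most \(n-1+s(n-m)\). Both bounds are
attained for all \(m\), \(n\) and \(s\). They are special cases of a two-sided
estimate which needs no definiteness assumption.
\end{abstract}

\maketitle\markboth{}{}

\section{Introduction}\label{sec:intro}
\subsection\label{pt:problem}
We consider the boundary value problem
\begin{gather}\label{eq:ode}
	-(py')'+(q-\lambda r)y=0,\\ \label{eq:bc}
	(U-1)y^{\vee}+i(U+1)y^{\wedge}=0,
\end{gather}
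where \(y^{\wedge}=(y(0),y(1))^{\top}\) and
\(y^{\vee}=(y^{[1]}(0),-y^{[1]}(1))^{\top}\). The coefficient
\(p\in L_\infty[0,1]\) is bounded below by a positive constant. The potential
\(q\) and the weight \(r\) are real elements of the dual \(W_2^{-1}[0,1]\) of
\(W_2^1[0,1]\). The \(2\times2\) matrix \(U\) is unitary and diagonal.

Following Vladimirov \cite{V1}, we interpret the problem by means of forms.
Let \(\HH_U\) consist of the functions from \(W_2^1[0,1]\) which vanish at
\(0\) if \(U_{11}=1\) and vanish at \(1\) if \(U_{22}=1\). The symbol
\(\|y\|\) denotes the usual norm of \(W_2^1[0,1]\). For \(y,z\in\HH_U\) put
\begin{gather*}
	\fr[y,z]=\langle r,y\overline z\rangle,\\
	\ft_\lambda[y,z]=\int_0^1py'\overline{z'}\,dx+\langle q,y\overline z\rangle
	+\langle Vy^\wedge,z^\wedge\rangle_{\mathbb C^2}-\lambda\,\fr[y,z].
\end{gather*}
Here \(V\) is diagonal, with \(V_{kk}=-\cot(\frac12\arg U_{kk})\) for
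\(U_{kk}\ne1\) and \(V_{kk}=0\) otherwise. We abbreviate \(\fr[y,y]\) to
\(\fr[y]\), and likewise for other forms. Let \(R\) and \(T(\lambda)\) be the
bounded operators in \(\HH_U\) representing \(\fr\) and \(\ft_\lambda\). Then
\(R\) is compact, and \(T(\lambda)\) is a compact perturbation of a uniformly
positive operator. An eigenfunction of \eqref{eq:ode}, \eqref{eq:bc} is a
nonzero element of \(\ker T(\lambda)\). Eigenfunctions belonging to real
eigenvalues, and their linear combinations, are always taken real.

\subsection\label{pt:aim}
The main theorem of \cite{V1} concerns the left-definite case, in which
\(T(\xi)>0\) for some real \(\xi\). It says that the eigenfunction \(y_n\)
belonging to the \(n\)-th eigenvalue to the right of \(\xi\) has exactly
\(n-1\) zeros in \((0,1)\), changes sign at each of them, and that the zeros of
\(y_n\) and \(y_{n+1}\) interlace. Other treatments of distributional
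potentials are given in \cite{SB,HH}, and a discrete analogue with a
sign-changing weight in \cite{MGL}. For non-definite problems with regular
coefficients, the zeros of single eigenfunctions are the subject of the
Haupt--Richardson theory; see \cite{BV,M1,M2}.

For smooth coefficients and a positive weight, Sturm \cite{St} proved much
more (see also \cite{GK,BH}). The number \(S(f)\) of sign changes of any
nonzero combination \(f=\sum_{k=m}^nc_ky_k\) satisfies
\(m-1\leqslant S(f)\leqslant n-1\), and the upper bound holds even for the
number of zeros. In \cite{V2} this was carried over to
\(q,r\in W_2^{-1}[0,1]\) with \(r\geqslant0\). That paper is the closest to
ours. Its proof rests on the fact that the operator \(T(\xi)^{-1}R\) does not
increase the number of sign changes, which is false when \(r\) changes sign.

Our aim is to extend the theorem of \cite{V1} from eigenfunctions to their
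linear combinations, with no sign condition on \(r\), and to remove the
assumption \(T(\xi)>0\). Let \(s\) be the number of sign changes of \(r\). In
the left-definite case we show (statement \ref{sec:osc}.\ref{th:definite}) that
\begin{equation}\label{eq:intro-def}
	m-1\leqslant S(f)\leqslant n-1+s\,(n-m).
\end{equation}
The lower bound holds for every real \(r\in W_2^{-1}[0,1]\), including weights
which have a definite sign on no interval, and it holds for infinite series as
well. Both bounds are sharp for all \(m\), \(n\) and \(s\). To our knowledge,
\eqref{eq:intro-def} is new even for smooth sign-changing weights.

In general, let \(\xi\) be any real number, and let \(\varkappa\) be the number
of nonpositive eigenvalues of the operator \(T(\xi)\). Let
\(f=z_1+\ldots+z_N\) be a sum of eigenfunctions belonging to real eigenvalues
\(\xi<\mu_1<\ldots<\mu_N\). Our main result (statement
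\ref{sec:osc}.\ref{th:main}) is the estimate
\[
	Z(z_1)-2\varkappa\,(N-1)\leqslant S(f)\leqslant
	Z(z_N)+(s+2\varkappa)(N-1),
\]
where \(Z\) counts zeros in \((0,1)\). We do not claim that the terms
containing \(\varkappa\) are optimal. We do show that the correction on the
left cannot be made independent of \(N\), even for \(\varkappa=1\).

Several ingredients of the proof are borrowed. Taking \(f\) as the initial
value for a heat equation is Sturm's idea. Following nodal domains in the
\((t,x)\)-plane is the method of Nickel \cite{Ni} and Matano \cite{Ma}, and
using nodal pieces as test functions goes back to Courant. In our setting the
evolution is parabolic forwards where \(r>0\) and backwards where \(r<0\), so
the number of sign changes is not monotone in time. An energy identity on each
nodal domain takes the place of monotonicity. Preservation of positivity by
such evolutions, which corresponds to the case \(m=2\) of the lower bound, is
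familiar from the Wiener--Hopf factorization of Markov chains \cite{BRW}.

\subsection\label{pt:defs}
We now give the exact definitions. The index \(\ind\) of a Hermitian form, or
of the operator representing it, is the largest dimension of a subspace on
which the form is negative definite. For real \(\xi\) put
\[
	\varkappa(\xi)=\ind T(\xi)+\dim\ker T(\xi).
\]
This is the largest dimension of a subspace on which \(\ft_\xi\leqslant0\). It
is always finite, and it is zero exactly when \(T(\xi)>0\).

For a real continuous function \(f\) on a segment, \(S(f)\) is the supremum of
those \(k\geqslant0\) for which there are points \(x_0<\ldots<x_k\) with
\(f(x_{j-1})f(x_j)<0\) for \(1\leqslant j\leqslant k\). The functional \(S\) is
lower semicontinuous under uniform convergence. If a point \(c\) cuts the
segment into two parts, on which \(f\) has \(S_1\) and \(S_2\) sign changes,
then
\begin{equation}\label{eq:additive}
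	S_1+S_2\leqslant S(f)\leqslant S_1+S_2+1,\qquad
	S(f)=S_1+S_2\ \text{ if } f(c)\ne0.
\end{equation}

For \(\Delta\subseteq[0,1]\), let \(\HH(\Delta)\) be the subspace of functions
from \(\HH_U\) which vanish outside \(\Delta\). A \emph{partition of order}
\(\sigma\) is a list of points
\(0\leqslant a_1\leqslant\ldots\leqslant a_\sigma\leqslant1\). Its \emph{cells}
are the possibly empty sets
\[
	\Delta_0=[0,a_1),\qquad \Delta_j=(a_j,a_{j+1})\quad(0<j<\sigma),\qquad
	\Delta_\sigma=(a_\sigma,1].
\]
For \(\sigma=0\) the only cell is \([0,1]\). A partition is \emph{alternating}
if its cells can be labelled positive and negative in turn, in such a way that
\(\fr\geqslant0\) on \(\HH(\Delta_j)\) for positive cells and
\(\fr\leqslant0\) on \(\HH(\Delta_j)\) for negative cells. The \emph{number of
sign changes} \(s(r)\) of the weight is the least order of an alternating
partition, or \(\infty\) if there is none. For continuous \(r\) we have
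\(s(r)=S(r)\). Repeated points allow for atoms; for example,
\(s(1-\delta_{1/2})=2\).

\subsection
Section~\ref{sec:nodal} collects the facts about single eigenfunctions that we
need. Section~\ref{sec:evol} studies the evolution associated with a sum of
eigenfunctions. The oscillation theorems are proved in Section~\ref{sec:osc},
and their sharpness is examined in Section~\ref{sec:sharp}.

A statement cited outside its own section is preceded by the number of that
section. A formula cited outside its own item is preceded by the number of
that item.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nodal intervals of eigenfunctions}\label{sec:nodal}
\subsection
We use one result of \cite{V1}. It is contained in statements 3.2, 3.3 and 5.1
of \S\,2 of that paper and involves no definiteness assumption. (The assertion
about the point \(0\) follows from the one about the point \(1\) by
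reflection.)

\subsubsection\label{st:known}
{\itshape Let \(\lambda\) be a real eigenvalue and \(z\) a corresponding
eigenfunction. Then \(\dim\ker T(\lambda)=1\), the number \(Z(z)\) of zeros of
\(z\) in \((0,1)\) equals \(\ind T(\lambda)\), and \(z\) changes sign at each
of these zeros. Moreover, \(z(0)=0\) if and only if \(U_{11}=1\), and
\(z(1)=0\) if and only if \(U_{22}=1\).
}

\subsection\label{pt:local}
The \emph{nodal intervals} of a real function \(y\in\HH_U\) are the connected
components of the set \(\{x\in[0,1]\mid y(x)\ne0\}\). Let \(G\) be a union of
nodal intervals, \(\chi_G\) its indicator, and \(v=\chi_Gy\). Then
\(v\in\HH_U\) and \(v'=\chi_Gy'\). This is clear for one interval, and follows
in general by summing an orthogonal series. Since \(yv=v^2\) and
\(y'v'=(v')^2\), we have
\begin{equation}\label{eq:local}
	\|v\|\leqslant\|y\|,\qquad \ft_\lambda[y,v]=\ft_\lambda[v].
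\end{equation}
The functions \(v\) obtained from disjoint sets \(G\) are orthogonal with
respect to every form \(\ft_\lambda\).

\subsubsection\label{st:ground}
{\itshape Let \(\Delta\) be a nodal interval of an eigenfunction \(z\)
belonging to a real eigenvalue \(\lambda\). Then \(\ft_\lambda\geqslant0\) on
\(\HH(\Delta)\).
}

\begin{proof}
The embedding of \(\HH(\Delta)\) in \(L_2[0,1]\) is compact, so the quotient
\(\ft_\lambda[y]/\|y\|_{L_2}^2\) attains its minimum \(\tau\) on
\(\HH(\Delta)\) at some real function \(g\). Replacing \(g\) by \(|g|\) does
not change the quotient, so we may assume \(g\geqslant0\). For
\(v=\chi_\Delta z\) we obtain
\[
	\tau\int_0^1gv\,dx=\ft_\lambda[g,v]=\ft_\lambda[g,z]=0.
\]
The integral is not zero. Hence \(\tau=0\).
\end{proof}

\subsubsection\label{st:cuts}
{\itshape Let \(\xi\in\mathbb R\) and \(\varkappa=\varkappa(\xi)\). There is a
partition \(0<b_1<\ldots<b_\varkappa<1\) such that \(\ft_\xi\) is uniformly
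positive on \(\HH(\Delta)\) for each of its cells \(\Delta\).
}

\begin{proof}
Consider the problem with potential \(q-\xi r\) and weight \(1\). Its
eigenvalues \(\tau_1<\tau_2<\ldots\) are those of the self-adjoint operator in
\(L_2[0,1]\) generated by \(\ft_\xi\), and they are simple by \ref{st:known}.
The definition of \(\varkappa\) gives \(\tau_{\varkappa+1}>0\). By
\ref{st:known}, the eigenfunction belonging to \(\tau_{\varkappa+1}\) has
exactly \(\varkappa\) zeros in \((0,1)\); we take them as the points \(b_j\).
By \ref{st:ground}, on each \(\HH(\Delta)\) we have
\(\ft_\xi[y]\geqslant\tau_{\varkappa+1}\|y\|_{L_2}^2\). Finally, a positive
compact perturbation of a uniformly positive operator is itself uniformly
positive.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nodal domains of the forward--backward evolution}\label{sec:evol}
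\subsection\label{pt:setting}
Throughout this section \(\xi\in\mathbb R\) is fixed and \(\fa=\ft_\xi\). Let
\(z_k\) be eigenfunctions belonging to real eigenvalues
\(\xi<\mu_1<\mu_2<\ldots\), and let \(f=\sum_kz_k\). We allow two situations:
either the sum has a finite number \(N\) of terms, or \(\varkappa(\xi)=0\) and
the sum is a series converging in \(\HH_U\). Put \(\nu_k=\mu_k-\xi>0\) and
\[
	u(t)=\sum_ke^{-\nu_kt}z_k,
\]
where \(t\in\mathbb R\) for a finite sum and \(t\geqslant0\) for a series.

We have \(\fa[z_k,y]=\nu_k\,\fr[z_k,y]\) for all \(y\in\HH_U\). In particular,
the \(z_k\) are \(\fa\)-orthogonal, and in the case of a series \(\fa\) is an
equivalent inner product on \(\HH_U\). Hence in both situations \(u\) is a
continuous \(\HH_U\)-valued function with \(u(0)=f\), and
\(e^{\nu_1t}u(t)\to z_1\) as \(t\to+\infty\). In the interior of its domain
\(u\) is continuously differentiable and satisfies
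\begin{equation}\label{eq:evolution}
	(\forall y\in\HH_U)\qquad \fr[u_t(t),y]=-\fa[u(t),y].
\end{equation}

Consider the compact rectangles \(\Pi_+=[0,+\infty]\times[0,1]\) and
\(\Pi_-=[-\infty,0]\times[0,1]\). Everything said below about \(\Pi_-\) refers
to finite sums only. Put \(w(t,x)=e^{\nu_1t}u(t,x)\) for \(t\geqslant0\) and
\(w(t,x)=e^{\nu_Nt}u(t,x)\) for \(t\leqslant0\). This function extends
continuously to the rectangles, with
\[
	w(+\infty,\cdot)=z_1,\qquad w(0,\cdot)=f,\qquad w(-\infty,\cdot)=z_N.
\]
A \emph{nodal domain in \(\Pi_\pm\)} is a connected component of the set of
points of \(\Pi_\pm\) at which \(w\ne0\). Nodal domains are relatively open and
path connected.

\subsection
For a nodal domain \(\Omega\) in \(\Pi_\pm\) and finite \(t\) with
\(\pm t\geqslant0\), write
\[
	\Omega_t=\{x\mid(t,x)\in\Omega\},\qquad v(t)=\chi_{\Omega_t}u(t),\qquad
	\rho(t)=\fr[v(t)].
\]
The next identity requires no regularity of the boundary of \(\Omega\) and no
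sign condition on \(r\).

\subsubsection\label{st:energy}
{\itshape The function \(\rho\) is continuous for \(\pm t\geqslant0\) and
continuously differentiable for \(\pm t>0\), with
\(\rho'(t)=-2\,\fa[v(t)]\).
}

\begin{proof}
The set \(\Omega_t\) is a union of nodal intervals of \(u(t)\). So
\(v(t)\in\HH_U\) and \(\|v(t)\|\leqslant\|u(t)\|\).

Near a point \((t,x)\) where \(u\ne0\), the function \(v\) coincides either
with \(u\) or with \(0\). Everywhere we have \(|v|\leqslant|u|\). It follows
that \(v\) is continuous and that
\[
	\partial_t\,(v^2)=2vu_t\qquad(\pm t>0).
\]
Indeed, if \(u(t,x)=0\), then \(v^2(t+h,x)=O(h^2)\) and both sides vanish.

Since \(W_2^1[0,1]\) is an algebra, the maps \(t\mapsto v^2(t)\) for
\(\pm t\geqslant0\) and \(t\mapsto v(t)u_t(t)\) for \(\pm t>0\) are locally
bounded in \(W_2^1[0,1]\). Their values at each point \(x\) are continuous in
\(t\). The linear span of the functionals \(\delta_x\) is dense in
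\(W_2^{-1}[0,1]\), so both maps are weakly continuous. For the same reason the
identity
\[
	\langle g,v^2(t_2)\rangle-\langle g,v^2(t_1)\rangle
	=2\int_{t_1}^{t_2}\langle g,v(t)u_t(t)\rangle\,dt
	\qquad(\pm t_1>0,\ \pm t_2>0),
\]
already known for \(g=\delta_x\), holds for all \(g\in W_2^{-1}[0,1]\). Take
\(g=r\). By \ref{pt:setting}\,\eqref{eq:evolution} and
\ref{sec:nodal}.\ref{pt:local}\,\eqref{eq:local},
\[
	\rho'=2\,\fr[u_t,v]=-2\,\fa[u,v]=-2\,\fa[v].\qedhere
\]
\end{proof}

\subsubsection\label{st:trapped}
{\itshape Let \(\Delta\subseteq[0,1]\) be an interval such that \(\fa\) is
uniformly positive on \(\HH(\Delta)\).

\textup{(a)} Every nodal domain in \(\Pi_+\) contained in
\([0,+\infty]\times\Delta\) meets the side \(t=0\).

\textup{(b)} If \(\fr\leqslant0\) on \(\HH(\Delta)\), then no nodal domain in
\(\Pi_+\) is contained in \([0,+\infty]\times\Delta\).

\textup{(c)} If \(\fr\geqslant0\) on \(\HH(\Delta)\), then every nodal domain
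in \(\Pi_-\) contained in \([-\infty,0]\times\Delta\) meets the side
\(t=-\infty\).
}

\begin{proof}
Let \(\Omega\) be a nodal domain lying over \(\Delta\). Then
\(v(t)\in\HH(\Delta)\), so \(\fa[v(t)]\geqslant c\,\|v(t)\|^2\) with a constant
\(c>0\). Also \(v(t)\ne0\) for all \(t\) from some interval.

Let \(\Omega\subseteq\Pi_+\). Since \(\nu_1>0\), we have \(\rho(t)\to0\) as
\(t\to+\infty\). Statement~\ref{st:energy} gives
\[
	\fr[v(0)]=2\int_0^\infty\fa[v(t)]\,dt>0.
\]
This proves (a) and (b).

Now let \(\Omega\subseteq\Pi_-\) and \(\fr\geqslant0\) on \(\HH(\Delta)\). For
all \(t\) near \(-\infty\),
\[
	\rho(t)=\rho(0)+2\int_t^0\fa[v(\tau)]\,d\tau>0.
\]
Suppose that \(\Omega\) misses the side \(t=-\infty\). If \(z_N(x)\ne0\), then
\(w\ne0\) on some segment \([-\infty,t_x]\times\{x\}\) with \(t_x\) finite.
This segment lies in a single nodal domain, which cannot be \(\Omega\). As
\(z_N\) has finitely many zeros, the measure \(|\Omega_t|\) tends to \(0\) as
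\(t\to-\infty\), by dominated convergence. When \(|\Omega_t|<1\), the function
\(v(t)\) has a zero, so \(\max|v(t)|\leqslant|\Omega_t|^{1/2}\|v(t)\|\).
Therefore
\[
	\rho(t)\leqslant\|r\|_{W_2^{-1}}\,\|v^2(t)\|\leqslant
	2\,\|r\|_{W_2^{-1}}\,|\Omega_t|^{1/2}\,\|v(t)\|^2.
\]
Since \(\rho'(t)\leqslant-2c\,\|v(t)\|^2\), we get
\(\rho'(t)/\rho(t)\to-\infty\) as \(t\to-\infty\). Thus \(\rho\) grows faster
than any exponential of \(|t|\). This contradicts the bound
\(\rho(t)=O(\|u(t)\|^2)=O(e^{2\nu_N|t|})\).
\end{proof}

\subsection
For a path \(\gamma\) in the domain of \(w\) put
\(S(\gamma)=S(w\circ\gamma)\). We write \(\gamma\preceq\gamma'\) if every
strictly alternating finite sequence of signs which \(w\) takes in order along
\(\gamma\) is also taken in order along \(\gamma'\). This implies
\(S(\gamma)\leqslant S(\gamma')\). The relation is preserved under
concatenation of paths, because an alternating sequence along a concatenation
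splits into consecutive groups, one for each part.

Given a partition \(a_1\leqslant\ldots\leqslant a_\sigma\), put \(a_0=0\) and
\(a_{\sigma+1}=1\). Let \(\gamma_j(t)\) be the segment from \((t,a_j)\) to
\((t,a_{j+1})\). Let \(\gamma_j(t,t')\) be the broken line
\[
	(t,a_j)\to(t',a_j)\to(t',a_{j+1})\to(t,a_{j+1}),
\]
with the first link omitted if \(j=0\) and the last link omitted if
\(j=\sigma\). The results of this section will be used in the following form.

\subsubsection\label{st:paths}
{\itshape Let \(\fa\) be uniformly positive on \(\HH(\Delta_j)\). Then:

\textup{(a)} \(\gamma_j(+\infty)\preceq\gamma_j(+\infty,0)\);

\textup{(b)} \(\gamma_j(0)\preceq\gamma_j(0,+\infty)\), provided
\(\fr\leqslant0\) on \(\HH(\Delta_j)\);

\textup{(c)} \(\gamma_j(0)\preceq\gamma_j(0,-\infty)\), provided
\(\fr\geqslant0\) on \(\HH(\Delta_j)\).
}

\begin{proof}
Write the required relation as \(\gamma\preceq\gamma'\). If \(\Delta_j\) is
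empty, then \(\gamma\) is a point of \(\gamma'\) and there is nothing to prove.
Otherwise \(\gamma\) and \(\gamma'\) lie on the boundary of the rectangle \(D\)
cut out of \(\Pi_\pm\) by the inequalities \(a_j\leqslant x\leqslant a_{j+1}\).

Let \(X\in\gamma\) and \(w(X)\ne0\). We claim that \(X\) can be joined to
\(\gamma'\) by a path in \(D\) on which \(w\ne0\). Let \(\Omega\) be the nodal
domain of \(X\) in \(\Pi_\pm\). If \(\Omega\) lies entirely over \(\Delta_j\),
the claim follows from the corresponding part of \ref{st:trapped}. If not,
take a path in \(\Omega\) from \(X\) to a point with \(x\notin\Delta_j\), and
stop it at the first such point. That point has \(x=a_j\) with \(j>0\), or
\(x=a_{j+1}\) with \(j<\sigma\). So it belongs to \(\gamma'\).

Now let \(X_0,\ldots,X_k\) be successive points of \(\gamma\) at which the signs
of \(w\) strictly alternate. Join each \(X_l\) in this way to a point
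\(Y_l\in\gamma'\). The paths from \(X_l\) and \(X_{l+1}\) are disjoint, since
\(w\) has opposite signs on them. If \(Y_{l+1}\) preceded \(Y_l\) on
\(\gamma'\), then \(X_l,X_{l+1},Y_l,Y_{l+1}\) would be four distinct points
lying in this cyclic order on the boundary of \(D\). The two paths would then
meet, by the Jordan curve theorem. Hence \(Y_0,\ldots,Y_k\) are successive
points of \(\gamma'\) with the same signs as \(X_0,\ldots,X_k\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Oscillation theorems for sums of eigenfunctions}\label{sec:osc}
\subsection
We shall use a classical consequence of Rolle's theorem: a nontrivial real
linear combination of \(k\) distinct real exponentials has at most \(k-1\)
real zeros, counted with multiplicity. Our main result is as follows.

\subsubsection\label{th:main}
{\itshape Let \(\xi\) be any real number and \(\varkappa=\varkappa(\xi)\). Let
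\(z_1,\ldots,z_N\) be eigenfunctions belonging to real eigenvalues
\(\xi<\mu_1<\ldots<\mu_N\), and let \(f=z_1+\ldots+z_N\). Then
\begin{equation}\label{eq:lower}
	S(f)\geqslant Z(z_1)-2\varkappa\,(N-1).
\end{equation}
If \(s(r)<\infty\), then also
\begin{equation}\label{eq:upper}
	S(f)\leqslant Z(z_N)+(s(r)+2\varkappa)(N-1).
\end{equation}
If \(\varkappa=0\), the inequality \(S(f)\geqslant Z(z_1)\) also holds for
series \(f=\sum_{k=1}^\infty z_k\) which converge in \(\HH_U\) and have
\(\xi<\mu_1<\mu_2<\ldots\)
}

\begin{proof}
For \(N=1\) we have \(S(f)=Z(z_1)\) by \ref{sec:nodal}.\ref{st:known}. We
therefore assume that there are at least two terms, and use the notation of
Section~\ref{sec:evol}.

\emph{Step 1: the lower bound.} Take the partition
\(b_1<\ldots<b_\varkappa\) from \ref{sec:nodal}.\ref{st:cuts}, and let
\(\Gamma\) be the concatenation of the paths \(\gamma_j(+\infty,0)\). By
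\ref{sec:evol}.\ref{st:paths}\,(a),
\[
	Z(z_1)=S(z_1)\leqslant S(\Gamma).
\]
The path \(\Gamma\) runs along the side \(t=0\), and at each point \(b=b_j\) it
makes an excursion to \((+\infty,b)\) and back. If \(\varkappa=0\), there are
no excursions and \(S(\Gamma)=S(f)\). This settles the case of a series.

For a finite sum it remains to show that inserting one excursion adds at most
\(2(N-1)\) sign changes. If \(u(\cdot,b)\equiv0\), it adds none. Otherwise let
\(k\) be the number of zeros of \(u(\cdot,b)\) in \((0,+\infty)\). Each of them
is passed twice, and the sign does not change at the turning point
\((+\infty,b)\). So there are at most \(2k\) sign changes along the excursion.
Now apply \ref{sec:intro}.\ref{pt:defs}\,\eqref{eq:additive}. If \(f(b)\ne0\),
then \(k\leqslant N-1\) and the insertion adds at most \(2k\). If \(f(b)=0\),
then \(k\leqslant N-2\) and the insertion adds at most \(2k+2\). This proves
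\eqref{eq:lower}.

\emph{Step 2: a path for the upper bound.} Take an alternating partition of
order \(s(r)\) and add each of the points \(b_1,\ldots,b_\varkappa\) to it
twice. Every nonempty cell of the new partition lies in an old cell whose
number has the same parity. It also lies in a cell of the partition
\(\{b_j\}\). We thus obtain an alternating partition
\(a_1\leqslant\ldots\leqslant a_\sigma\) of order \(\sigma=s(r)+2\varkappa\)
such that \(\fa\) is uniformly positive on every \(\HH(\Delta_j)\).

Let \(\Gamma\) now be the concatenation of the paths \(\gamma_j(0,-\infty)\)
for positive cells and \(\gamma_j(0,+\infty)\) for negative cells. By
\ref{sec:evol}.\ref{st:paths}\,(b),\,(c), we have \(S(f)\leqslant S(\Gamma)\).
The path \(\Gamma\) runs along \(t=-\infty\) over the positive cells and along
\(t=+\infty\) over the negative cells. In between, it makes \(\sigma\) full
traversals of the segments \([-\infty,+\infty]\times\{a_j\}\).

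Let \(n_j\) be the number of connected components of the zero set of
\(w(\cdot,a_j)\) on \([-\infty,+\infty]\). Then
\begin{equation}\label{eq:nj}
	n_j\leqslant N-1.
\end{equation}
Indeed, suppose that exactly \(N'\) of the numbers \(z_k(a_j)\) are nonzero. If
\(N'=0\), then \(n_j=1\). Otherwise there are at most \(N'-1\) finite zeros.
The points \(+\infty\) and \(-\infty\) are zeros only when \(z_1(a_j)=0\) and
\(z_N(a_j)=0\) respectively, so they add at most \(N-N'\).

Let \(Z_+\) be the number of zeros of \(z_N\) in \((0,1)\) which lie in
positive cells. Let \(Z_-\) be the number of zeros of \(z_1\) in \((0,1)\)
which lie in negative cells. Let \(E\) be the number of empty positive cells
\(\Delta_j\) with \(0<j<\sigma\) and \(z_N(a_j)=0\). At each such cell, two
consecutive traversals meet at a zero of \(w\), so two of the components
counted by \(n_j\) and \(n_{j+1}\) merge. The number \(S(\Gamma)\) does not
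exceed the number of those components of the zero set of \(w\circ\Gamma\) which
contain no endpoint of the parameter interval. Hence
\begin{equation}\label{eq:count}
	S(f)\leqslant\sum_{j=1}^\sigma n_j-E+Z_++Z_-.
\end{equation}

\emph{Step 3: removing the term \(Z_-\).} No nodal interval \(G\) of \(z_1\)
lies in a negative cell, since \(v=\chi_Gz_1\) would then satisfy
\(0<\fa[v]=\nu_1\fr[v]\leqslant0\). Call a negative cell \emph{marked} if it
contains a zero of \(z_1\) from \((0,1)\). For a marked cell \(\Delta_j\) it
follows that \(0<j<\sigma\) and that \(z_1\) has no other zero in
\([a_j,a_{j+1}]\). In particular,
\[
	z_1(a_j)\,z_1(a_{j+1})<0.
\]
Thus \(Z_-\) is the number of marked cells. Write \(Z_-=Z'+Z''\), where \(Z'\)
counts the marked cells whose closure contains no zero of \(z_N\).

For a cell counted by \(Z'\) we have \(z_N(a_j)z_N(a_{j+1})>0\). So exactly one
of the functions \(w(\cdot,a_j)\) and \(w(\cdot,a_{j+1})\) has opposite signs
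at \(-\infty\) and \(+\infty\), and neither vanishes at these points. The
numbers of real zeros of \(u(\cdot,a_j)\) and \(u(\cdot,a_{j+1})\), counted
with multiplicity, therefore have different parity. Neither exceeds \(N-1\),
whence \(n_j+n_{j+1}\leqslant2(N-1)-1\). Different negative cells give disjoint
pairs \(\{j,j+1\}\). Together with \eqref{eq:nj}, this yields
\begin{equation}\label{eq:first}
	\sum_{j=1}^\sigma n_j+Z'\leqslant\sigma\,(N-1).
\end{equation}

For each cell counted by \(Z''\), choose a zero of \(z_N\) in its closure. This
zero lies in no positive cell. It differs from \(0\) and \(1\), because
otherwise \(z_1\) would also vanish there, by \ref{sec:nodal}.\ref{st:known}. A
point can be chosen for at most two cells. If it is chosen for two, it is their
common endpoint, and between them there is an empty positive cell located at
this point and counted by \(E\). Hence
\begin{equation}\label{eq:second}
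	Z_++Z''\leqslant Z(z_N)+E.
\end{equation}
Inequalities \eqref{eq:count}, \eqref{eq:first} and \eqref{eq:second} give
\eqref{eq:upper}.
\end{proof}

\subsection
To complete the picture in the non-definite case, we relate the zeros of an
eigenfunction to the number of its eigenvalue and to the zeros of later
eigenfunctions. The arguments in this item are standard ones from the theory of
Pontryagin spaces and from Sturm comparison; for regular coefficients compare
\cite{BV,M1}.

Suppose that \(\xi\in\mathbb R\) is not an eigenvalue. Then the eigenvalues are
the numbers \(\lambda\) for which \((\lambda-\xi)^{-1}\) is an eigenvalue of the
compact operator \(K=T(\xi)^{-1}R\). Let
\(\lambda_1\leqslant\lambda_2\leqslant\ldots\) be the finite or infinite
sequence of real eigenvalues greater than \(\xi\), each repeated according to
the dimension of the root subspace of \(K\).

\subsubsection\label{th:single}
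{\itshape Let \(\xi\in\mathbb R\) not be an eigenvalue, let
\(\varkappa=\varkappa(\xi)\), and let \(y_n\) be an eigenfunction belonging to
\(\lambda_n\). Then
\[
	|Z(y_n)-(n-1)|\leqslant\varkappa.
\]
If \(\lambda_l>\lambda_n\), then all but at most \(\varkappa\) nodal intervals
of \(y_n\) contain a zero of \(y_l\) from \((0,1)\).
}

\begin{proof}
Let \(\lambda>\xi\) not be an eigenvalue. Denote by \(\mathfrak M\) and
\(\mathfrak N\) the range and the kernel of the Riesz projection of \(K\)
corresponding to its real eigenvalues greater than \((\lambda-\xi)^{-1}\). Since
\(T(\xi)K=K^*T(\xi)\) and \(T(\tau)=T(\xi)[1-(\tau-\xi)K]\), these subspaces
are orthogonal with respect to all the forms \(\ft_\tau\). The form \(\ft_\xi\)
is nondegenerate on both. Let \(k\in[0,\varkappa]\) be its index on
\(\mathfrak M\).

On \(\mathfrak N\), the forms \(\ft_\tau\) with \(\tau\in[\xi,\lambda]\) are
represented by invertible operators. So they all have index \(\varkappa-k\)
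there. On \(\mathfrak M\), the operator \((\lambda-\xi)K-1\) has only positive
eigenvalues, so all convex combinations of \(\ft_\lambda\) and \(-\ft_\xi\) are
nondegenerate. So \(\ft_\lambda\) has index \(\dim\mathfrak M-k\) there. Thus
\[
	|\ind T(\lambda)-\dim\mathfrak M|=|\varkappa-2k|\leqslant\varkappa.
\]
Because \(\dim\ker T(\lambda_n)=1\), for \(\lambda\) near \(\lambda_n\) we have
\[
	\ind T(\lambda_n)\leqslant\ind T(\lambda)\leqslant\ind T(\lambda_n)+1.
\]
Also \(\dim\mathfrak M\leqslant n-1\) for \(\lambda<\lambda_n\), and
\(\dim\mathfrak M\geqslant n\) for \(\lambda>\lambda_n\). The first assertion
now follows from \ref{sec:nodal}.\ref{st:known}.

Let a nodal interval \(G\) of \(y_n\) contain no zero of \(y_l\) from
\((0,1)\). By \ref{sec:nodal}.\ref{st:known}, it lies in a nodal interval of
\(y_l\). For \(v=\chi_Gy_n\) we have \(\ft_{\lambda_n}[v]=0\), and
\(\ft_{\lambda_l}[v]\geqslant0\) by \ref{sec:nodal}.\ref{st:ground}. As
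\(\ft_\lambda[v]\) is affine in \(\lambda\), we get \(\ft_\xi[v]\leqslant0\).
The functions \(v\) for different \(G\) are linearly independent and
\(\ft_\xi\)-orthogonal, so there are at most \(\varkappa\) of them.
\end{proof}

In particular, if \(\mu_1=\lambda_m\) and \(\mu_N=\lambda_n\) in
\ref{th:main}, then \(Z(z_1)\) and \(Z(z_N)\) may be replaced there by
\(m-1-\varkappa\) and \(n-1+\varkappa\) respectively.

\subsection
Now let \(T(\xi)>0\), that is, \(\varkappa(\xi)=0\). Then \(K\) is similar to a
Hermitian operator, the eigenvalues \(\lambda_1<\lambda_2<\ldots\) are simple,
and \ref{th:single} turns into the main theorem of \cite{V1}.
Statement~\ref{th:main} strengthens the zero count of that theorem as follows.

\subsubsection\label{th:definite}
{\itshape Let \(T(\xi)>0\) for some \(\xi\in\mathbb R\), and let \(y_k\) be
eigenfunctions belonging to the successive eigenvalues
\(\xi<\lambda_1<\lambda_2<\ldots\) Then every nonzero function
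\(f=\sum_{k\geqslant m}c_ky_k\), where the sum is finite or converges in
\(\HH_U\), satisfies
\[
	S(f)\geqslant m-1.
\]
If \(s(r)<\infty\) and \(f=\sum_{k=m}^nc_ky_k\) has exactly \(N\geqslant1\)
nonzero coefficients, then
\[
	S(f)\leqslant n-1+s(r)\,(N-1)\leqslant n-1+s(r)\,(n-m).
\]
}

\begin{proof}
Apply \ref{th:main} to the nonzero terms \(c_ky_k\), and use the equalities
\(Z(y_k)=k-1\) from \ref{th:single}.
\end{proof}

For \(r\geqslant0\) we have \(s(r)=0\), and we recover the bounds on sign
changes from \cite{St,V2}. Replacing \((\lambda,\xi,r)\) by
\((-\lambda,-\xi,-r)\) transfers all results of this section to the eigenvalues
lying to the left of \(\xi\).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sharpness of the estimates}\label{sec:sharp}
\subsection
The lower bound in \ref{sec:osc}.\ref{th:definite} is attained at \(f=y_m\),
and so is the upper bound when \(m=n\). The upper bound is attained in all
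other cases too.

\subsubsection\label{th:sharp}
{\itshape Let \(1\leqslant m<n\) and \(s\geqslant0\) be integers, and let
\(p=1\), \(q=0\), \(U=-1\), \(\xi=-1\). There is a weight
\(r\in C^\infty[0,1]\) with \(s(r)=s\) and \(T(\xi)>0\) for which some linear
combination of \(y_m,\ldots,y_n\) has exactly \(n-1+s\,(n-m)\) sign changes.
}

\begin{proof}
Put \(d=n-m\) and \(L=(s+1)d\). For a large number \(B\), let
\[
	\alpha_l=(-1)^{s-\lfloor l/d\rfloor}B^l\qquad(0\leqslant l<L).
\]
These numbers form \(s+1\) blocks of length \(d\) with alternating signs, and
the last block is positive. Define polynomials \(P_0,\ldots,P_L\) by
\[
	P_l(\zeta)=1-\zeta\sum_{0\leqslant j<l}(l-j)\,\alpha_jP_j(\zeta).
\]
Then \(\deg P_l=l\), and the coefficient of \(\zeta^d\) in \(P_l\) is
\[
	\beta_l=(-1)^d\sum_{0\leqslant j_1<\ldots<j_d<l}
	\alpha_{j_1}\cdots\alpha_{j_d}\,(j_2-j_1)\cdots(j_d-j_{d-1})(l-j_d).
\]
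For \(l\geqslant d\), the highest power of \(B\) occurs only in the term with
\((j_1,\ldots,j_d)=(l-d,\ldots,l-1)\). Fix \(B\) so large that this term
determines the sign of \(\beta_l\) for all \(l=d,\ldots,L\). Since
\(\alpha_l\alpha_{l-d}<0\), the numbers \(\beta_d,\ldots,\beta_L\) are nonzero
and alternate in sign.

The polynomials \(P_0,\ldots,P_{d-1}\) form a basis of the polynomials of degree
less than \(d\). Hence there is a linear functional \(\ell_0\) on polynomials,
depending only on the coefficients of \(1,\ldots,\zeta^{d-1}\), such that
\(\ell_0(P_l)=(-1)^{d-l}\beta_d\) for \(l<d\). Let \(\ell(P)\) be the
coefficient of \(\zeta^d\) in \(P\) plus \(\eta\,\ell_0(P)\). Fix \(\eta>0\) so
small that the numbers \(\ell(P_0),\ldots,\ell(P_L)\) are nonzero and alternate
in sign.

Consider the weights
\[
	r_\varepsilon=\varepsilon\sum_{l=0}^{L-1}\alpha_l\,\delta_{l\varepsilon}
	+\chi_{[L\varepsilon,1]}.
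\]
They tend to \(1\) in \(W_2^{-1}[0,1]\) as \(\varepsilon\searrow0\). So the
corresponding operators \(T(-1)\) tend in norm to the identity, and the compact
Hermitian operators \(T(-1)^{-1/2}RT(-1)^{-1/2}\) converge in norm as well. The
limit problem is the Neumann problem for \(-y''=\lambda y\). Consequently, for
\(k\leqslant n\), the eigenvalues \(\lambda_k\) tend to
\(\lambda_k^0=\pi^2(k-1)^2\). The eigenfunctions, normalized by \(y_k(0)=1\),
tend uniformly to \(\cos\pi(k-1)x\). Integrating the equation on
\([0,L\varepsilon]\) gives
\[
	y_k(l\varepsilon)=P_l(\varepsilon^2\lambda_k)\qquad(0\leqslant l\leqslant L).
\]

Let \(\Lambda_m,\ldots,\Lambda_n\) be the Lagrange basis polynomials for the
nodes \(\varepsilon^2\lambda_m,\ldots,\varepsilon^2\lambda_n\), and put
\[
	f_\varepsilon=\sum_{k=m}^n\ell(\Lambda_k)\,y_k.
\]
Then \(f_\varepsilon(l\varepsilon)\) is the value of \(\ell\) at the remainder
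of \(P_l\) modulo \(\prod_{k=m}^n(\zeta-\varepsilon^2\lambda_k)\). This
remainder tends to the remainder modulo \(\zeta^{d+1}\), so
\(f_\varepsilon(l\varepsilon)\to\ell(P_l)\). For small \(\varepsilon\), the
function \(f_\varepsilon\) therefore has at least \(L\) sign changes on
\([0,L\varepsilon]\).

On the other hand, \(\ell(\zeta^d)=1\), and hence
\[
	\varepsilon^{2d}f_\varepsilon(x)\to\sum_{k=m}^n
	\frac{\cos\pi(k-1)x}{\prod_{m\leqslant j\leqslant n,\ j\ne k}
	(\lambda_k^0-\lambda_j^0)}
\]
uniformly on \([0,1]\). By \ref{sec:osc}.\ref{th:definite}, the limit has at
least \(m-1\) sign changes, which can be detected at fixed points of
\((0,1)\). So for small \(\varepsilon\) the function \(f_\varepsilon\) has at
least \(m-1\) sign changes on \([L\varepsilon,1]\). Altogether,
\[
	S(f_\varepsilon)\geqslant L+m-1=n-1+s\,(n-m).
\]

Fix such an \(\varepsilon\). The weight \(r_\varepsilon\) is a limit in
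\(W_2^{-1}[0,1]\) of smooth weights with exactly \(s\) sign changes. By the same
perturbation argument and the lower semicontinuity of \(S\), both the
positivity of \(T(-1)\) and the last inequality persist for a sufficiently close
smooth weight. The opposite inequality is \ref{sec:osc}.\ref{th:definite}.
\end{proof}

\subsection
For the lower bound it is essential that all the eigenvalues lie on one side of
\(\xi\). In the next statement \(y_{-k}\) denotes an eigenfunction belonging to
the \(k\)-th eigenvalue \(\lambda_{-k}\) to the left of \(\xi\). It has \(k-1\)
zeros in \((0,1)\).

\subsubsection\label{th:branches}
{\itshape Let \(p=q=1\), \(U=-1\) and \(\xi=0\). Let \(r\) be a measurable
function with values \(\pm1\) which takes each value on a set of positive
measure in every interval. Then for each \(m\) some finite linear combination
of the eigenfunctions \(y_k\) with \(|k|\geqslant m\) is strictly positive on
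\([0,1]\).
}

\begin{proof}
Here \(T(0)\) is the identity and \(\ker R=\{0\}\), so the eigenfunctions form
an orthogonal basis of the real space \(W_2^1[0,1]\). The strictly positive
functions form an open convex cone in this space. Suppose that the span of the
\(y_k\) with \(|k|\geqslant m\) misses this cone. By the Hahn--Banach theorem,
there is a nonzero \(g=\sum_{0<|k|<m}c_ky_k\) such that
\(\ft_0[g,\varphi]\geqslant0\) for all positive \(\varphi\). But
\(\ft_0[g,\varphi]=\int_0^1rh\varphi\,dx\), where
\(h=\sum\lambda_kc_ky_k\) is continuous and not identically zero. Hence
\(rh\geqslant0\) almost everywhere. This is impossible on an interval where
\(h\) does not vanish.
\end{proof}

\subsection
Finally, we show that for \(\varkappa>0\) the loss in the lower bound of
\ref{sec:osc}.\ref{th:main} cannot be bounded in terms of \(\varkappa\) and
\(s(r)\) alone.

\subsubsection\label{th:loss}
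{\itshape For every integer \(J\geqslant1\) there are a problem with
\(s(r)=2\), a number \(\xi\) with \(\varkappa(\xi)=1\), and a finite sum
\(f=z_1+\ldots+z_N\) as in \textup{\ref{sec:osc}.\ref{th:main}}, such that
\(Z(z_k)\geqslant4J\) for all \(k\), whereas \(S(f)\leqslant3J+2\).
}

\begin{proof}
Put \(M=4J\). We first choose a large multiple \(N\) of \(8\), and then a large
number \(W\geqslant3\). Let \(L=M+N+3\) and
\[
	g_l(\lambda)=\begin{cases}
	-W(1+\lambda),&1\leqslant l\leqslant M,\\
	2\lambda+1,&l=M+1,\\
	-(2\lambda+1),&l=M+2,\\
	-W\lambda,&M+3\leqslant l<L.\end{cases}
\]
Take \(p=1\), \(U=1\) and \(\xi=-2\), and define \(q\) and \(r\) by
\[
	q-\lambda r=L\sum_{l=1}^{L-1}(g_l(\lambda)-2)\,\delta_{l/L}.
\]
Only the atom of \(r\) with number \(M+1\) is negative, so \(s(r)=2\).

The space \(\HH_U\) is the \(\ft_\xi\)-orthogonal sum of two subspaces: the
functions vanishing at all nodes \(l/L\), on which \(\ft_\xi>0\), and the
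piecewise linear functions with these nodes. On the latter, \(\ft_\xi/L\) has
the Jacobi matrix with diagonal \((W,\ldots,W,-3,3,2W,\ldots,2W)\) and
off-diagonal entries \(-1\). The off-diagonal part has norm less than \(2\).
Hence \(\varkappa(\xi)=1\).

Put \(P_0=0\), \(P_1=1\) and \(P_{l+1}=g_lP_l-P_{l-1}\). The eigenvalues are
the zeros of \(P_L\). The eigenfunctions are piecewise linear, with values
proportional to \(P_l(\lambda)\) at the nodes. Let
\(D(\lambda)=-(2\lambda+1)^2-1\). As \(W\to\infty\), locally uniformly in
\(\lambda\),
\begin{equation}\label{eq:limits}
\begin{aligned}
	W^{-j}P_{j+1}&\to(-1-\lambda)^j&&(0\leqslant j\leqslant M),\\
	W^{-M-j}P_{M+3+j}&\to(-1-\lambda)^MD(\lambda)(-\lambda)^j
	&&(0\leqslant j\leqslant N).
\end{aligned}
\end{equation}
The zeros of \(D\) are \(\theta=(-1+i)/2\) and \(\overline\theta\). So for large
\(W\) the polynomial \(P_L\) has exactly \(N\) zeros in the disc
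\(|\lambda|\leqslant1/2\). They are real and simple. Indeed,
\(W^{-M}P_L(\zeta/W)\to Q_N(\zeta)\), where \(Q_{-1}=1\), \(Q_0=-2\) and
\(Q_{j+1}=-\zeta Q_j-Q_{j-1}\). The polynomial \(Q_N\) is proportional to the
characteristic polynomial of a real symmetric Jacobi matrix, so it has \(N\)
simple real zeros.

Denote these zeros of \(P_L\) by \(\mu_1<\ldots<\mu_N\), and normalize the
eigenfunctions by
\[
	z_k(l/L)=\frac{P_l(\mu_k)}{(1+\mu_k)P_L'(\mu_k)}.
\]
By \eqref{eq:limits}, these values alternate in sign for \(l=1,\ldots,M+1\).
Thus \(Z(z_k)\geqslant M\). For \(f=z_1+\ldots+z_N\) we have
\[
	f(l/L)=\frac1{2\pi i}\oint_{|\lambda|=1/2}
	\frac{P_l(\lambda)\,d\lambda}{(1+\lambda)P_L(\lambda)}.
\]
Multiply each of these values by the appropriate power of \(W\) and let
\(W\to\infty\). For \(l=M+3+j\) with \(0\leqslant j<N\), the limit is
\[
	\res_{\lambda=0}\frac{(-\lambda)^{j-N}}{1+\lambda}=-1.
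\]
For \(l=M+2-j\) with \(1\leqslant j\leqslant M+1\), the limit is
\[
	-\res_{\lambda=0}\frac1{(-1-\lambda)^jD(\lambda)(-\lambda)^N}
	=-2^{(j+N)/2-1}\sin\frac{3\pi j}4+O(N^M).
\]
Here the main term is the sum of the residues at \(\theta\) and
\(\overline\theta\), and the error term is the residue at \(-1\).

For large \(N\), and then large \(W\), the values \(f(l/L)\) with
\(l=1,5,\ldots,M+1\) are therefore nonzero and alternate in sign. Between two
consecutive ones of these nodes, the number of sign changes of the piecewise
linear function \(f\) is odd and at most \(4\), hence at most \(3\). There are
at most two sign changes on \([(M+1)/L,(M+3)/L]\), and none on \([0,1/L]\) or
on \([(M+3)/L,1]\). By \ref{sec:intro}.\ref{pt:defs}\,\eqref{eq:additive}, we
get \(S(f)\leqslant3J+2\).
\end{proof}

\begin{thebibliography}{99}
\bibitem{V1} A.~A.~Vladimirov, \emph{On the oscillation properties of
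eigenfunctions of the Sturm--Liouville problem with singular coefficients}
(in Russian), arXiv:0810.4095.

\bibitem{SB} A.~A.~Shkalikov, J.~Ben Amara, \emph{Oscillation theorems for
Sturm--Liouville problems with distribution potentials}, Moscow Univ. Math.
Bull. \textbf{64} (2009), 132--137.

\bibitem{HH} M.~Homa, R.~Hryniv, \emph{Comparison and oscillation theorems for
singular Sturm--Liouville operators}, Opuscula Math. \textbf{34} (2014),
97--113.

\bibitem{MGL} R.~Ma, C.~Gao, Y.~Lu, \emph{Spectrum theory of second-order
difference equations with indefinite weight}, J. Spectr. Theory \textbf{8}
(2018), 971--985.

\bibitem{BV} P.~Binding, H.~Volkmer, \emph{Eigencurves for two-parameter
Sturm--Liouville equations}, SIAM Review \textbf{38} (1996), 27--48.

\bibitem{M1} A.~B.~Mingarelli, \emph{A survey of the regular weighted
Sturm--Liouville problem: the non-definite case}, arXiv:1106.6013.

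\bibitem{M2} A.~B.~Mingarelli, \emph{On the non-existence of oscillation
numbers in Sturm--Liouville theory}, Rocky Mountain J. Math., accepted
manuscript.

\bibitem{St} C.~Sturm, \emph{M\'emoire sur une classe d'\'equations \`a
diff\'erences partielles}, J. Math. Pures Appl. \textbf{1} (1836), 373--444.

\bibitem{GK} F.~R.~Gantmacher, M.~G.~Krein, \emph{Oscillation matrices and
kernels and small vibrations of mechanical systems}, AMS Chelsea, Providence,
2002.

\bibitem{BH} P.~B\'erard, B.~Helffer, \emph{Sturm's theorem on zeros of linear
combinations of eigenfunctions}, Expo. Math. \textbf{38} (2020), 27--50;
arXiv:1706.08247.

\bibitem{V2} A.~A.~Vladimirov, \emph{On the Chebyshev properties of system of
eigenfunctions for Sturm--Liouville problem with singular coefficients}
(in Russian), arXiv:0810.4356.

\bibitem{Ni} K.~Nickel, \emph{Gestaltaussagen \"uber L\"osungen parabolischer
Differentialgleichungen}, J. Reine Angew. Math. \textbf{211} (1962), 78--94.

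\bibitem{Ma} H.~Matano, \emph{Nonincrease of the lap-number of a solution for a
one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo,
Sect.~IA Math. \textbf{29} (1982), 401--441.

\bibitem{BRW} M.~T.~Barlow, L.~C.~G.~Rogers, D.~Williams, \emph{Wiener--Hopf
factorization for matrices}, S\'eminaire de Probabilit\'es XIV, Lecture Notes
in Math. \textbf{784}, Springer, 1980, 324--331.
\end{thebibliography}
\end{document}
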